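\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{Near-Linear Output-Sensitive Convex Hulls\\ of Integer Points in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The convex hull of $n$ points in $\R^d$ may have a constant number of faces, or it may have on the order of $n^{\lfloor d/2\rfloor}$.
  It is a long-standing problem to compute it in time nearly linear in the combined size of the input and the output.
  Such algorithms have been known only for $d\le 5$.
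  We give one for every fixed $d$, for inputs of bounded precision.
  If the coordinates are $L$-bit integers and the hull has $f$ flags, then our deterministic algorithm takes $O(nL+fL^{2d})$ operations on $O(L)$-bit integers.
  For points in general position, $f$ is $d!$ times the number of facets.
  For polynomially bounded coordinates, the running time is $O(n\log n+f\log^{2d}n)$.

  The algorithm adapts the sparsification that Sheehy introduced for Vietoris--Rips filtrations.
  It builds a hierarchy of nets in the space of directions, and at each net point it deletes every input point that another can replace at the current scale.
  The problem for arbitrary real coordinates remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

  Exact convex hull algorithms have been studied for more than fifty years, and their worst-case complexity in fixed dimension is known~\cite{chazelle}.
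  The approximation of convex bodies is also well developed, with compact hierarchies that describe a body at every resolution~\cite{afm-membership,abdelkader}.
  A fine enough approximation to an integer polytope determines it, so it is natural to try to use these hierarchies for exact computation.
  However, the usual bounds on their size and construction time are polynomial in the inverse of the error, and exactness requires a very small error.
  In this paper we show that such a hierarchy can be built, down to the scale where it becomes exact, in time nearly linear in the sizes of the input and of the polytope.

  Our target is the output-sensitive convex hull problem, which is Problem~15 of The Open Problems Project~\cite{topp}.
  One is given $n$ points in $\R^d$, for constant $d$, and their hull has some unknown size $f$.
  The aim is a running time close to $n+f$.
  To our knowledge, this has not been achieved in any dimension $d\ge 6$, even for polynomially bounded integer coordinates.
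  When $f$ is about $n$, the best previous bound is roughly $n^{4/3}$ for $d=6$, and the exponent tends to $2$ as $d$ grows.

  We compute the hull of $n$ points with $L$-bit integer coordinates in time
  \[
    O(nL+fL^{2d}).
  \]
  The algorithm is deterministic and allows degenerate inputs, for which $f$ counts flags.
  Whenever $L$ is polylogarithmic in $n$, the bound is optimal up to a polylogarithmic factor, for every $d$ and every $f$.
  The same construction gives exact nearest neighbor search in $O(L)$ time, with space and preprocessing nearly linear in the size of the Voronoi diagram.
  We do not obtain a bound independent of $L$.

  The main idea comes from Sheehy's sparse Vietoris--Rips filtration~\cite{sheehy}.
  There, the distances are relaxed by an amount proportional to the scale, and a point is deleted once a neighbor can take its place within that slack.
  The survivors form a net, so a packing argument bounds the work in each neighborhood, and a net-tree finds the neighborhoods.
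  We apply this scheme to the support function of the hull, which is the upper envelope of one linear function for each input point.
  The new difficulty is that closeness of two input points depends on the direction from which they are viewed.
  A point that is redundant in one direction may be needed in another.
  We therefore keep a separate net of input points for each neighborhood of directions, and pass the survivors from each neighborhood to the adjacent ones.
  We prove that the deletions are harmless provided each point starts near the center of the set of directions in which it is almost extreme.

  \paragraph*{Outline}
  Sections~\ref{sec:related} and~\ref{sec:background} cover earlier work and the basic definitions.
  Section~\ref{sec:norms} attaches a norm to each direction and scale, and Section~\ref{sec:nets} builds nets for these norms.
  Section~\ref{sec:seeds} shows how to find the starting place of each input point.
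  The deletion rule and its proof of correctness are in Section~\ref{sec:sparsification}.
  In Section~\ref{sec:guarantees}, we bound the size of the nets and the cost of the whole construction.
  Section~\ref{sec:hull} extracts the exact hull and gives two other applications.

\section{Related Work}
\label{sec:related}

  Chazelle's algorithm takes $O(n\log n+n^{\lfloor d/2\rfloor})$ time, which is optimal in the worst case~\cite{chazelle}.
  Output-sensitive $O(n\log f)$ bounds are due to Kirkpatrick and Seidel in the plane~\cite{kirkpatrick} and to Clarkson and Shor in $\R^3$~\cite{clarkson}.
  Chan, Snoeyink, and Yap obtained $O((n+f)\log^2 f)$ in $\R^4$~\cite{csy}, and Amato and Ramos obtained $O((n+f)\log^3 f)$ in $\R^5$~\cite{amato}.

  In higher dimensions, for points in general position, gift wrapping takes $O(nf)$ time~\cite{chand}.
  Seidel's shelling algorithm takes $O(n^2+f\log n)$ time~\cite{seidel}, and Matou\v{s}ek lowered the first term to about $n^{2-2/(\lfloor d/2\rfloor+1)}$~\cite{matousek}.
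  Up to logarithmic factors, the bounds of Chan~\cite{chan} and of Chan, Snoeyink, and Yap~\cite{csy} are, respectively,
  \[
    n+(nf)^{1-1/(\lfloor d/2\rfloor+1)}
    \qquad\text{and}\qquad
    n+(nf)^{1-1/\lceil d/2\rceil}+fn^{1-2/\lceil d/2\rceil}.
  \]
  All of these algorithms accept real coordinates.

  The closest result in spirit is by Miller and Sheehy~\cite{miller}.
  They compute a Voronoi diagram of size $f$ in $O(f\log n\log\Delta)$ time in any fixed dimension, where $\Delta$ is the spread of the input.
  Their $\log\Delta$ plays the same role as our $L$.
  This does not give an output-sensitive hull algorithm, because the Voronoi diagram of a point set can be far larger than its hull.

  The closest work in technique is on Macbeath regions~\cite{macbeath,ewald}.
  Arya, da Fonseca, and Mount used a hierarchy of these regions for approximate polytope membership~\cite{afm-membership}.
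  Abdelkader and Mount interpreted such hierarchies as nets in the Hilbert geometry~\cite{abdelkader}.
  Our Sections~\ref{sec:norms} and~\ref{sec:nets} are a version of their structure for convex functions.
  That a polytope needs only polylogarithmically many regions goes back to B\'ar\'any and Larman~\cite{barany-larman}, and Vernicos and Walsh related Hilbert volume to the number of flags~\cite{vernicos}.
  Lemma~\ref{lem:size} is an estimate of this kind.
  For error $\e$, Arya, da Fonseca, and Mount build their structures from $n$ points in time $O(n\log\frac1\e+\e^{-(d-1)/2-a})$, for any constant $a>0$~\cite{afm-kernel}.
  Our main contribution is a construction whose cost follows the actual size of the nets.

\section{Background}
\label{sec:background}

  \paragraph*{The Model}
  The dimension is a constant, and hidden constants depend on it.
  We count comparisons, memory accesses, and arithmetic operations (including integer division) on $O(L)$-bit integers, where $L\ge2$.
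  Rational numbers are stored as pairs of integers.
  The input has no repeated elements, so $\log n=O(L)$.
  For $L=O(\log n)$, this is the usual word RAM.

  \paragraph*{Polytopes and Flags}
  A \textbf{flag} of a $d$-polytope $K$ is a chain of faces $F_0\subset F_1\subset\cdots\subset F_d=K$ with $\dim F_i=i$.
  A simplicial polytope has $d!$ flags for each facet.
  For each flag and each $i<d$, exactly one other flag differs from it only in $F_i$.
  Passing to that flag is a \textbf{pivot}.
  It is a standard fact that any two flags are joined by a sequence of pivots.

  \paragraph*{Upper Envelopes}
  Until Section~\ref{sec:hull}, the input is a set $\HH$ of $n$ affine functions on $\R^k$, where $k\ge1$.
  Their coefficients are multiples of $2^{-L}$ of absolute value at most $2^L$.
  We want to evaluate the \textbf{upper envelope} $h_0:=\max_{\ell\in\HH}\ell$ on $[-1,1]^k$.

  \begin{definition}
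    A function has \textbf{complexity at most $f$} if $[-3,3]^k$ is a union of at most $f$ $k$-simplices, on each of which the function is within $2^{-L}$ of an affine function.
  \end{definition}

  We assume that $h_0$ has complexity at most $f$.
  The algorithm knows neither $f$ nor the simplices.

  To avoid boundary cases, we put a steep wall around the domain.
  Let
  \[
    \Lambda:=k2^L,\qquad \omega(u):=12\Lambda\left(\|u\|_\infty-\tfrac32\right),\qquad h:=\max(h_0,\omega),\qquad Q:=[-2,2]^k.
  \]
  Every $\ell\in\HH$ satisfies $|\ell(u)|\le\Lambda(1+\|u\|_\infty)$.
  It follows that $\omega\le h_0-4\Lambda$ on $[-1,1]^k$, that $h=\omega$ outside $Q$, and that $h-\ell\le9\Lambda$ on $Q$ for every $\ell\in\HH$.
  The function $h$ is convex and $12\Lambda$-Lipschitz for $\|\cdot\|_\infty$.
  It has complexity $O(f)$, because the maximum of $\omega$ and one affine function has at most $2k+1$ pieces.
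  An \textbf{$\alpha$-estimate} of $h(u)$ is a number in $[h(u)-\alpha,h(u)]$.

  \paragraph*{Boxes}
  A \textbf{box} is a set $B=\{b+\sum_{i=1}^k t_ie_i : |t_i|\le1\}$, given by its \textbf{center} $b$ and linearly independent \textbf{generators} $e_1,\dots,e_k$.
  We write $t\cdot B$ for its copy scaled by $t$ about $b$.
  Throughout the paper, we fix
  \[
    \gamma:=20k(k+1)\qquad\text{and}\qquad\rho:=2^{-11}/\gamma.
  \]
  The following lemma turns a loose bounding box into a tight one by the classical device of a largest simplex.

  \begin{lemma}\label{lem:rounding}
    For every constant $c>0$ there is a constant $\kappa\in(0,\frac1{2\gamma}]$ with the following property.
    Let $C\subseteq C'$ be compact convex sets, and let $B\supseteq C$ be a given box with $\vol C\ge c\vol B$.
    Suppose a test accepts only points of $C'$, and accepts every $v$ such that $v+\kappa(C-C)\subseteq C$.
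    Then $O(1)$ tests and operations suffice to find a box $B'$ with $C\subseteq B'$ and $\frac5\gamma\cdot B'\subseteq C'$.
  \end{lemma}
  \begin{proof}
    Use affine coordinates in which $B=[-1,1]^k$.
    By John's theorem, $C$ contains an ellipsoid of volume at least $k^{-k}\vol C$.
    Its semiaxes are at most $\sqrt k$, so it contains a ball whose radius $r>0$ depends only on $c$ and $k$.
    Let $z$ be the center of this ball, and choose $\kappa\le r/(8\sqrt k)$.

    Divide $B$ into $O(1)$ equal cubes of diameter at most $r/4$ and test their vertices.
    For $a\in C$, the ball of radius $r/2$ about $(a+z)/2$ lies in $C$.
    So, all vertices of a cube containing $(a+z)/2$ are accepted.
    Thus $(a+z)/2$ lies in the convex hull of the accepted points, and taking $a=z$ shows that $z$ does too.

    Choose accepted points $v_0,\dots,v_k$ that span a simplex of largest volume.
    By maximality, the barycentric coordinates of every accepted point lie in $[-1,1]$.
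    Those of $a=2\cdot\frac{a+z}2-z$ therefore lie in $[-3,3]$.
    Let $B'$ be centered at the centroid of the simplex, with generators $4(v_i-v_0)$.
    Then $C\subseteq B'$.
    Since $\frac5\gamma=\frac1{4k(k+1)}$, the box $\frac5\gamma\cdot B'$ lies in the simplex and hence in $C'$.
  \end{proof}

  One application of this lemma multiplies the common denominator of the center and the generators by a constant.
  We will iterate it $O(L)$ times on boxes that stay in a bounded region, so all boxes have $O(L)$-bit descriptions.

\section{The Local Norms}
\label{sec:norms}

  In this section, we define a geometry in which a step is short if $h$ bends little along it.
  The amount of bending allowed is the scale.
  We use the \textbf{scales}
  \[
    \alpha_j:=24\Lambda\,2^{-j},\qquad j=0,\dots,J,
  \]
  where $J=O(L)$ is the first index with $\alpha_J\le2^{-L}$.

  The \textbf{second difference} of $h$ is
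  \[
    D(u,w):=h(u+w)+h(u-w)-2h(u).
  \]
  It does not change if an affine function is subtracted from $h$.
  As a function of $w$, it is even, convex, and zero at the origin.
  In particular, $D(u,tw)\le tD(u,w)$ for $0\le t\le1$.
  The set
  \[
    M_j(u):=\{w : \|w\|_\infty\le1\text{ and }D(u,w)\le\alpha_j\}
  \]
  is the unit ball of a norm $\|\cdot\|_{u,j}$, the \textbf{local norm} at $u$.
  We drop $j$ when it is clear.
  The Lipschitz bound on $h$ and the convexity of $D$ give
  \begin{equation}\label{eq:scales}
    \|w\|_\infty\le\|w\|_{u,j}\le2^j\|w\|_\infty
    \qquad\text{and}\qquad
    \|w\|_{u,j}\le\|w\|_{u,j+1}\le2\|w\|_{u,j}.
  \end{equation}

  Nearby points have similar norms.
  This is the analogue of the overlap property of Macbeath regions~\cite{ewald}.

  \begin{lemma}\label{lem:stable}
    At any fixed scale, if $\|v-u\|_u\le\frac18$ then $\|\cdot\|_v\le4\|\cdot\|_u$ and $\|\cdot\|_u\le4\|\cdot\|_v$.
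  \end{lemma}
  \begin{proof}
    We prove the first inequality assuming only that $\|v-u\|_u\le\frac12$.
    Subtract from $h$ a supporting affine function at $u$.
    The result is nonnegative everywhere, and it is at most $\alpha_j$ on $u+M_j(u)$.
    If $\|w\|_u\le\frac12$, then $v\pm w\in u+M_j(u)$, so $D(v,w)\le2\alpha_j$ and $\|w\|_v\le2$.
    This is the first inequality.

    If $\|v-u\|_u\le\frac18$, it now follows that $\|u-v\|_v\le\frac12$.
    Exchanging $u$ and $v$ gives the second inequality.
  \end{proof}

  For $\ell\in\HH$, the \textbf{section} of height $t$ is the convex set
  \[
    S_\ell(t):=\{u\in Q : h(u)-\ell(u)\le t\}.
  \]
  We call $\ell$ \textbf{essential} if $S_\ell(0)$ is nonempty.

  \begin{lemma}\label{lem:sections}
    The following hold for every $\ell\in\HH$.
    \begin{enumerate}
      \item[(a)] If $u+w$ and $u-w$ lie in $S_\ell(2\alpha_j)$, then $\|w\|_{u,j}\le4$.
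      \item[(b)] If $h(u)-\ell(u)\le t\alpha_j$ and $\|v-u\|_{u,j}\le1$, then $h(v)-\ell(v)\le(2t+1)\alpha_j$.
      \item[(c)] If $\ell$ is essential, then $S_\ell(4t)$ lies in a translate of $4S_\ell(t)$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    The function $\varphi:=h-\ell$ is convex and nonnegative, and its second difference is $D$.
    For (a), we have $D(u,w)\le4\alpha_j$ and $\|w\|_\infty\le2$.
    For (b), we have $\varphi(v)\le D(u,v-u)+2\varphi(u)$.
    For (c), fix $u\in S_\ell(0)$.
    If $v\in S_\ell(4t)$, then $u+\frac14(v-u)\in S_\ell(t)$ by convexity.
  \end{proof}

\section{Hierarchical Nets for the Local Norms}
\label{sec:nets}

  We organize the local norms in the manner of a net-tree~\cite{harpeled}, with links between nearby points on each level.

  \begin{definition}
    A \textbf{net} at level $j$ is a finite set $X_j\subset Q$, together with a norm $N_x$ for each $x\in X_j$.
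    The unit ball of $N_x$ is a known box, and
    \begin{equation}\label{eq:proxy}
      \|\cdot\|_{x,j}\le N_x\le\gamma\|\cdot\|_{x,j}.
    \end{equation}
    We say that $x$ \textbf{covers} $u$ if $N_x(u-x)\le\rho$, and that $x$ is \textbf{near} $u$ if $N_x(u-x)\le2\rho$.
    We require two properties.
    \begin{enumerate}
      \item \textbf{Covering:} every point of $Q$ is covered by a point of $X_j$.
      \item \textbf{Packing:} $\|y-x\|_{x,j}>\frac{\rho}{8\gamma}$ for all distinct $x,y\in X_j$.
    \end{enumerate}
  \end{definition}

  A point $y\in X_j$ is a \textbf{relative} of $x\in X_j$ if $N_x(y-x)\le\frac18$.
  Each net point stores its relatives, which include itself.
  A \textbf{step} is a move from a net point to one of its relatives.

  \begin{lemma}\label{lem:relatives}
    Each point of $X_j$ has $O(1)$ relatives.
    Moreover, let $x,y\in X_j$ be near $u,v\in Q$, respectively.
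    \begin{enumerate}
      \item[(a)] If $\|v-u\|_u\le\rho$, then $y$ is a relative of $x$.
      \item[(b)] If $R>0$ and $\|v-u\|_z\le R$ for all $z$ on the segment $[u,v]$, then $y$ is at most $\lceil R/\rho\rceil$ steps from $x$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    The relatives of $x$ lie within distance $\frac18$ of $x$ in the norm $\|\cdot\|_x$.
    By packing and Lemma~\ref{lem:stable}, their pairwise distances in this norm exceed $\frac{\rho}{32\gamma}$.
    Comparing volumes shows that there are $O(1)$ of them.

    For (a), Lemma~\ref{lem:stable} applies to each consecutive pair in the sequence $x,u,v,y$.
    So,
    \[
      \|y-x\|_x\le\|u-x\|_x+4\|v-u\|_u+64\|y-v\|_y\le134\rho,
    \]
    and $N_x(y-x)\le134\gamma\rho<\frac18$.
    For (b), cut the segment into $\lceil R/\rho\rceil$ equal parts, choose a net point covering each cut point, and apply (a) to each part.
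  \end{proof}

  The levels are linked as follows.
  Each $x\in X_j$ stores $O(1)$ \textbf{children} in $X_{j+1}$, such that every point of $Q$ covered by $x$ is covered by a child of $x$.
  A point may have several parents.
  At level $0$, all local norms equal $\|\cdot\|_\infty$ by~\eqref{eq:scales}.
  We let $X_0$ be the grid of spacing $\rho$ in $Q$, with $N_x=\|\cdot\|_\infty$.
  Descending from $X_0$, we can find a point of $X_j$ that covers a given $u\in Q$ in $O(L)$ time.

  The nets will also carry information about the envelope.

  \begin{definition}
    A \textbf{short list} for $x\in X_j$ is a set of $O(1)$ functions from $\HH$ such that, for every $u\in Q$ covered by $x$, the maximum of these functions and $\omega$ at $u$ is an $\alpha_{j+1}$-estimate of $h(u)$.
  \end{definition}

  The accuracy of a short list is one scale ahead of its net.
  This is what allows us to build the next level.

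  \begin{lemma}\label{lem:refine}
    Given the nets $X_0,\dots,X_j$ and short lists for $X_j$, we can build $X_{j+1}$, its relatives, and the children of $X_j$ in $O(|X_j|L)$ time.
  \end{lemma}
  \begin{proof}
    An $\alpha_{j+1}$-estimate of $h$ at any point of $\R^k$ costs $O(L)$ time, by descent inside $Q$ and by the formula $h=\omega$ outside $Q$.

    First, we generate candidates.
    Let $\sigma:=\frac{\rho}{128\gamma}$.
    For each $x\in X_j$, cut the box of points covered by $x$ into $O(1)$ boxes of $N_x$-diameter at most $\sigma$.
    From each one that meets $Q$, choose a point of $Q$.
    Round it to a fixed dyadic grid in $Q$ of spacing $2^{-O(L)}$, fine enough that the point moves by at most $\sigma$ in the norm $N_x$.
    This is possible by~\eqref{eq:scales} and~\eqref{eq:proxy}.
    The results are the \emph{candidates} of $x$.
    The point $x$ is near each of them, and every $u\in Q$ covered by $x$ has a candidate $y$ with $N_x(u-y)\le2\sigma$.

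    Second, we compute a norm for each candidate $y$ of $x$.
    Let $M:=M_{j+1}(y)$.
    By Lemma~\ref{lem:stable}, \eqref{eq:scales}, and~\eqref{eq:proxy},
    \begin{equation}\label{eq:parent}
      \{N_x\le\tfrac18\}\subseteq M\subseteq\{N_x\le4\gamma\}.
    \end{equation}
    Three estimates of $h$ determine $D(y,w)$ to within $2\alpha_{j+1}$.
    Accept $w$ if $\|w\|_\infty\le1$ and the computed value is at most $3\alpha_{j+1}$.
    This test accepts all of $M$ and only points of $5M$.
    Lemma~\ref{lem:rounding} gives a box $B'$ with $M\subseteq B'$ and $\frac5\gamma\cdot B'\subseteq5M$.
    Since $M$ is convex and symmetric, both inclusions remain true when $B'$ is translated to be centered at the origin.
    The norm $N_y$ with unit ball $\frac1\gamma\cdot B'$ then satisfies~\eqref{eq:proxy} at level $j+1$.

    Third, we list all ordered pairs $(z,y)$ of candidates with $N_z(y-z)\le\frac18$.
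    Such a pair has $\|y-z\|_{z,j}\le\frac18$, so $\|y-z\|_{v,j}\le\frac12$ for all $v\in[z,y]$.
    By Lemma~\ref{lem:relatives}(b), the net point that generated $y$ is $O(1)$ steps from the one that generated $z$.
    So, we only need to examine $O(1)$ candidates $y$ for each $z$.

    Last, we scan the candidates in any order.
    If some $z$ that has already been kept satisfies $N_z(y-z)\le\rho/2$, we let $z$ represent $y$.
    Otherwise, we keep $y$ and let it represent itself.
    The kept candidates form $X_{j+1}$, and the listed pairs give their relatives.
    The children of $x$ are the representatives of its candidates.

    To check packing, suppose $z$ was kept before $y$.
    Then $\|y-z\|_{z,j+1}>\frac{\rho}{2\gamma}$, and Lemma~\ref{lem:stable} forces $\|y-z\|_{y,j+1}>\frac{\rho}{8\gamma}$.
    To check covering, let $x$ cover $u\in Q$, let $y$ be a candidate of $x$ with $N_x(u-y)\le2\sigma$, and let $z$ represent $y$.
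    By~\eqref{eq:parent}, $\|u-y\|_{y,j+1}\le16\sigma$.
    Therefore $N_z(u-z)\le64\gamma\sigma+\rho/2=\rho$, and the child $z$ covers $u$.
  \end{proof}

\section{Seeding the Input Functions}
\label{sec:seeds}

  It remains to produce the short lists.
  Each input function will enter the net $X_j$ at a single point, close to the center of its section.
  In this section, we show that these centers can be updated in constant time per level.

  \begin{definition}
    A \textbf{seed} for $\ell\in\HH$ at level $j$ is a box $B$ with center in $Q$, together with a point of $X_j$ that covers this center.
    The seed is \textbf{valid} if
    \[
      S_\ell(\alpha_j)\subseteq B\qquad\text{and}\qquad\tfrac1\gamma\cdot B\subseteq S_\ell(2\alpha_j).
    \]
  \end{definition}

  At level $0$, the box $Q$ gives a valid seed for every function.
  We do not know which functions are essential, so we run the same update on all of them.

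  \begin{lemma}\label{lem:seeds}
    Let $j\ge1$, and suppose $X_{j-1}$, its short lists, and $X_j$ have been built.
    There is an $O(1)$-time procedure that takes a seed for $\ell$ at level $j-1$ and either discards $\ell$ or returns a seed at level $j$.
    If $\ell$ is essential and the old seed is valid, then it returns a valid seed.
  \end{lemma}
  \begin{proof}
    Let the old seed consist of the box $B$, with center $b$, and the net point $x$.
    Let $\kappa$ be the constant of Lemma~\ref{lem:rounding} for $c=(4\gamma)^{-k}$.
    To \emph{search} for a point $v\in Q$, we examine all points of $X_{j-1}$ within $\lceil16/(\kappa\rho)\rceil$ steps of $x$ and look for one that covers $v$.
    This takes $O(1)$ time.
    If it succeeds, a short list gives an $\alpha_j$-estimate $g$ of $h(v)$.

    Run the procedure of Lemma~\ref{lem:rounding} on $B$, accepting $v$ if $v\in Q$, the search for $v$ succeeds, and $g-\ell(v)\le\alpha_j$.
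    The center $b'$ of the resulting box $B'$ is an average of accepted points, so it lies in $Q$.
    Search for $b'$ and pass to a child that covers it.
    If the accepted points do not span a $k$-simplex or the last search fails, discard $\ell$.

    Now assume that $\ell$ is essential and the old seed is valid.
    Let
    \[
      C:=S_\ell(\alpha_j),\qquad C':=S_\ell(2\alpha_j),\qquad C'':=S_\ell(4\alpha_j).
    \]
    Validity says that $C'\subseteq B$ and $\frac1\gamma\cdot B\subseteq C''$.
    By Lemma~\ref{lem:sections}(c), we have $\vol B\le(4\gamma)^k\vol C$ and $C''-C''\subseteq4(C-C)$.

    We claim that the search succeeds for every $v$ with $v+\kappa(C-C)\subseteq C'$.
    Since $v\in B$, the point $b+\frac1\gamma(b-v)$ lies in $C''$.
    Since $v-b\in4(C-C)$, so does $v+\frac\kappa4(v-b)$.
    Hence $z\pm\frac\kappa4(v-b)\in C''=S_\ell(2\alpha_{j-1})$ for all $z\in[b,v]$.
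    Lemma~\ref{lem:sections}(a) gives $\|v-b\|_{z,j-1}\le16/\kappa$, and the claim follows from Lemma~\ref{lem:relatives}(b).

    The test therefore accepts every $v$ with $v+\kappa(C-C)\subseteq C$, and it accepts only points of $C'$.
    By Lemma~\ref{lem:rounding}, $C\subseteq B'$ and $\frac1\gamma\cdot B'\subseteq C'$.
    Since $\kappa\le\frac1{2\gamma}$, these inclusions imply $b'+\kappa(C-C)\subseteq C'$.
    So, the search for $b'$ succeeds and the new seed is valid.
  \end{proof}

\section{Envelope-preserving sparsification}
\label{sec:sparsification}

  We now come to the deletion rule.
  Fix a level $j$ and write $\alpha=\alpha_j$.
  Assume that each $x\in X_j$ has an $\alpha$-estimate $g_x$ of $h(x)$.
  We say that $x$ \textbf{admits} $\ell\in\HH$ if $g_x-\ell(x)\le7\alpha$.
  If $e_1,\dots,e_k$ generate the unit ball of $N_x$, then the \textbf{signature} of $\ell$ at $x$ is
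  \[
    \bigl(\ell(x),\ell(x+e_1),\dots,\ell(x+e_k)\bigr)\in\R^{k+1}.
  \]

  \begin{lemma}\label{lem:signatures}
    The following hold for every $x\in X_j$.
    \begin{enumerate}
      \item[(a)] If $x$ covers a point $v$ with $h(v)-\ell(v)\le3\alpha$, then $x$ admits $\ell$.
      \item[(b)] The signatures of the functions admitted by $x$ lie in a cube of side $17\alpha$.
      \item[(c)] If the signatures of $\ell$ and $\ell'$ differ by at most $\eta$ in each coordinate, then
        $|\ell(v)-\ell'(v)|\le\eta\,(1+2kN_x(v-x))$ for all $v\in\R^k$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    For (a), Lemma~\ref{lem:stable} gives $\|x-v\|_v\le4\rho\le1$, so $h(x)-\ell(x)\le7\alpha$ by Lemma~\ref{lem:sections}(b).
    For (b), an admitted function has $0\le h(x)-\ell(x)\le8\alpha$.
    Since $\|e_i\|_x\le1$, Lemma~\ref{lem:sections}(b) gives $0\le h(x+e_i)-\ell(x+e_i)\le17\alpha$.
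    For (c), write $v=(1-\sum t_i)x+\sum t_i(x+e_i)$, where $|t_i|\le N_x(v-x)$, and use that $\ell-\ell'$ is affine.
  \end{proof}

  Let $\theta:=\frac{\rho}{4\gamma}$, and let $T$ be the least positive integer with $4\cdot2^J(1-\theta)^{T-1}\le\rho$.
  Then $T=O(L)$.
  We divide $\R^{k+1}$ into cubical \textbf{buckets} of side
  \[
    \eta:=\frac{\alpha}{140k\gamma^2(T+1)}.
  \]
  Each net point stores at most one function per bucket, and initially it stores none.
  To \textbf{offer} a function $\ell$ to a net point $x$ means to do the following.
  \begin{enumerate}
    \item If $x$ does not admit $\ell$, then ignore the offer.
    \item Otherwise, if $x$ already stores a function whose signature is in the same bucket as that of $\ell$, then delete this copy of $\ell$.
    \item Otherwise, store $\ell$ at $x$ and offer it to every relative of $x$.
  \end{enumerate}
  The \textbf{sparsification} at level $j$ offers each function that has a seed to the net point of that seed, and processes the resulting offers in any order until none remain.

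  \begin{lemma}\label{lem:cost}
    The sparsification takes $O(n+|X_j|L^{k+1})$ time.
  \end{lemma}
  \begin{proof}
    By Lemma~\ref{lem:signatures}(b), only $O(L^{k+1})$ buckets can be used at any net point.
    We keep them in an array, indexed by their offset from the first bucket used.
    Each offer then takes $O(1)$ time.
    There are at most $n$ initial offers, and $O(1)$ more each time a bucket is filled.
  \end{proof}

  A function may be deleted long before it reaches the place where it attains the envelope.
  Its replacement may be deleted as well.
  The danger is that two affine functions that are close near one net point can be far apart elsewhere.
  However, on a walk that starts at the center of a section, the destination is always at bounded distance in the current local norm.
  So, the errors only add up, as the next lemma shows.

  \begin{lemma}\label{lem:main}
    Suppose every essential function has a valid seed at level $j$.
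    Let $x\in X_j$ cover a point $u\in Q$ with $h(u)>\omega(u)$.
    After the sparsification, $x$ stores a function whose value at $u$ is at least $h(u)-\alpha/4$.
  \end{lemma}
  \begin{proof}
    Choose $\ell\in\HH$ with $\ell(u)=h(u)$.
    It is essential, so it has a valid seed, with box $B$ and center $b$.
    Since $u\in S_\ell(\alpha)\subseteq B$, the point $b+\frac1\gamma(b-u)$ lies in $\frac1\gamma\cdot B\subseteq S_\ell(2\alpha)$.
    By convexity, $v\pm\frac1\gamma(v-u)\in S_\ell(2\alpha)$ for every $v\in[b,u]$.
    Lemma~\ref{lem:sections}(a) gives
    \begin{equation}\label{eq:destination}
      \|u-v\|_v\le4\gamma\qquad\text{for all }v\in[b,u].
    \end{equation}

    First, we construct a walk in the net.
    Let $v_i:=u+(1-\theta)^i(b-u)$ for $0\le i<T$, and let $v_T:=u$.
    For $i<T-1$, inequality~\eqref{eq:destination} gives $\|v_{i+1}-v_i\|_{v_i}\le4\gamma\theta=\rho$.
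    The same bound holds for $i=T-1$ by~\eqref{eq:scales} and the choice of $T$, because $\|b-u\|_\infty\le4$.
    Choose $x_i\in X_j$ covering $v_i$, with $x_0$ the net point of the seed and $x_T=x$.
    By Lemma~\ref{lem:relatives}(a), each $x_{i+1}$ is a relative of $x_i$.

    Second, we bound the effect of one deletion on the rest of the walk.
    For $v\in[v_i,u]$, Lemma~\ref{lem:stable} and~\eqref{eq:destination} give
    \[
      N_{x_i}(v-x_i)\le\rho+4\gamma\|v-v_i\|_{v_i}\le17\gamma^2.
    \]
    By Lemma~\ref{lem:signatures}(c), two functions in the same bucket at $x_i$ differ by at most
    \[
      \beta:=35k\gamma^2\eta=\frac{\alpha}{4(T+1)}
    \]
    on the entire segment $[v_i,u]$.

    Last, we prove by induction that $x_i$ stores a function $\ell_i$ with
    \[
      |\ell_i-\ell|\le(i+1)\beta\qquad\text{on }[v_i,u].
    \]
    Put $\ell_{-1}:=\ell$.
    The function $\ell_{i-1}$ is offered to $x_i$, either as an initial offer when $i=0$ or because it is stored at $x_{i-1}$.
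    It is within $i\beta$ of $\ell$ on $[v_i,u]$.
    Since $v_i\in S_\ell(2\alpha)$, we get $h(v_i)-\ell_{i-1}(v_i)\le2\alpha+i\beta\le3\alpha$.
    So, $x_i$ admits $\ell_{i-1}$ by Lemma~\ref{lem:signatures}(a).
    After this offer, the bucket of $\ell_{i-1}$ at $x_i$ holds some function $\ell_i$, which is never removed.
    It is within $\beta$ of $\ell_{i-1}$ on $[v_i,u]$, which completes the induction.
    Taking $i=T$ gives $\ell_T(u)\ge h(u)-\alpha/4$.
  \end{proof}

  \begin{corollary}\label{cor:lists}
    Given the estimates $g_x$ and seeds that are valid for all essential functions, short lists for $X_j$ can be computed in $O(n+|X_j|L^{k+1})$ time.
  \end{corollary}
  \begin{proof}
    Run the sparsification.
    Then regroup the functions stored at each $x$ into buckets of side $\frac{\alpha}{4(2k+1)}$, and keep one function from each nonempty bucket.
    By Lemma~\ref{lem:signatures}(b), $O(1)$ functions remain.
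    By Lemma~\ref{lem:signatures}(c), this loses at most another $\alpha/4$ at any point covered by $x$.
    The total error is at most $\alpha/2=\alpha_{j+1}$ where $h>\omega$, and it is zero where $h=\omega$.
  \end{proof}

\section{Theoretical Guarantees}
\label{sec:guarantees}

  So far, all costs have been expressed in terms of the nets.
  In Subsection~\ref{sec:size}, we bound the nets by the complexity of the envelope.
  In Subsection~\ref{sec:total}, we put the levels together.

  \subsection{The Size of the Nets}
  \label{sec:size}

  \begin{lemma}\label{lem:size}
    Every net at a level $j\le J$ has $O(fL^k)$ points.
  \end{lemma}
  \begin{proof}
    We estimate the integral
    \[
      I:=\int_{[-3,3]^k}\frac{du}{\vol M_j(u)}
    \]
    from both sides.

    Let $s:=\frac{\rho}{160\gamma}$.
    The sets $x+sM_j(x)$, for $x\in X_j$, lie in $[-3,3]^k$.
    If those of $x$ and $y$ meet, then two applications of Lemma~\ref{lem:stable} give $\|y-x\|_x\le17s$, so $x=y$ by packing.
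    On the set belonging to $x$, we have $\vol M_j(u)\le4^k\vol M_j(x)$.
    Thus $I\ge(s/4)^k|X_j|$.

    The cube is a union of $O(f)$ simplices on which $h$ is within $2^{-L}\le2\alpha_j$ of an affine function.
    Fix one of them, $\tau$, with vertices $p_0,\dots,p_k$.
    We have $D(u,w)\le8\alpha_j$ whenever $u\pm w\in\tau$.
    Consider the points $u\in\tau$ whose barycentric coordinates satisfy $\lambda_0=\max_i\lambda_i$.
    Let $w_i:=p_i-p_0$, so that $\|w_i\|_\infty\le6$.
    Both points $u\pm\lambda_iw_i$ lie in $\tau$, and hence $\frac18\lambda_iw_i\in M_j(u)$.
    By~\eqref{eq:scales}, we also have $\frac182^{-J}w_i\in M_j(u)$.
    Since $M_j(u)$ is convex and symmetric,
    \[
      \vol M_j(u)\ge\frac{|\det(w_1,\dots,w_k)|}{4^k\,k!}\prod_{i=1}^k\max(\lambda_i,2^{-J}).
    \]
    The determinant cancels when we change variables to $\lambda_1,\dots,\lambda_k$.
    So, these points contribute at most
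    \[
      4^kk!\left(\int_0^1\frac{d\lambda}{\max(\lambda,2^{-J})}\right)^k=4^kk!\,(1+J\ln2)^k
    \]
    to $I$.
    Summing over the $k+1$ choices of the largest coordinate and over the simplices gives $I=O(fL^k)$.
  \end{proof}

  \subsection{The Cost of the Construction}
  \label{sec:total}

  \begin{theorem}\label{thm:envelope}
    Let $\HH$ be a set of $n$ affine functions on $\R^k$ whose coefficients are multiples of $2^{-L}$ of absolute value at most $2^L$.
    Suppose their upper envelope $h_0$ has complexity at most $f$.
    In $O(nL+fL^{2k+2})$ deterministic time, one can build a data structure of size $O(fL^{k+1})$ that answers the following queries in $O(L)$ time.
    Given $u\in[-1,1]^k$ with $O(L)$-bit rational coordinates, it returns $\ell\in\HH$ with $\ell(u)\ge h_0(u)-2^{-L}$.
  \end{theorem}
  \begin{proof}
    Start with $X_0$ and the seeds at level $0$.
    For $j=0,\dots,J-1$, perform the following round.
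    \begin{enumerate}
      \item If $j\ge1$, update the seeds by Lemma~\ref{lem:seeds}.
      \item Compute an $\alpha_j$-estimate $g_x$ for each $x\in X_j$.
        For $j=0$, the value of any input function will do.
        For $j\ge1$, descend to $X_{j-1}$ and use a short list.
      \item Compute short lists for $X_j$ by Corollary~\ref{cor:lists}.
      \item Build $X_{j+1}$ by Lemma~\ref{lem:refine}.
    \end{enumerate}
    By induction, every essential function has a valid seed in every round, so the hypotheses of each step are met.
    A round takes $O(n+|X_j|L^{k+1})$ time.
    There are $O(L)$ rounds, and Lemma~\ref{lem:size} gives the stated total.

    We retain the nets, their links, and the short lists.
    A query descends to a point of $X_{J-1}$ that covers $u$ and returns the best function on its short list.
    The maximum of that value and $\omega(u)$ is at least $h_0(u)-2^{-L}$.
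    Since $\omega(u)\le h_0(u)-4\Lambda$, the maximum is attained by the returned function.
  \end{proof}

\section{An algorithm to construct the convex hull}
\label{sec:hull}

  Let $P$ be a set of $n$ points of $\Z^d\cap[-2^L,2^L]^d$, where $d\ge2$.
  Let $K:=\conv P$ have $f$ flags.
  We assume that $K$ is $d$-dimensional.
  Otherwise, we first project $P$ injectively onto a coordinate subspace of the same dimension as $K$, in $O(n)$ time.

  \subsection{From Estimates to Exact Answers}

  \begin{lemma}\label{lem:extreme}
    Fix a constant $c$.
    After $O(nL+fL^{2d})$ preprocessing time, the following queries can be answered in $O(L)$ time.
    Given $m\le d$ vectors $q_1,\dots,q_m$ with $cL$-bit integer coordinates, find a point $p\in P$ that lexicographically maximizes $(\langle q_1,p\rangle,\dots,\langle q_m,p\rangle)$.
  \end{lemma}
  \begin{proof}
    For a large enough integer $W=2^{O(L)}$, it suffices to maximize $\langle q,p\rangle$, where $q:=\sum_iW^{m-i}q_i$.
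    We may assume $q\ne0$.
    Fix $L'=O(L)$, with $L'\ge L$, such that $\|q\|_\infty<2^{L'}$ for all queries.

    For each of the $2d$ hyperplanes on which one coordinate equals $\pm1$, restrict the functions $\langle\cdot,p\rangle$ to that hyperplane.
    This gives at most $n$ affine functions on $\R^{d-1}$, and we remember one point for each.
    The barycentric subdivision of the normal fan of $K$ consists of $f$ simplicial cones, and the support function of $K$ is linear on each of them.
    Each cone meets the copy of $[-3,3]^{d-1}$ in the hyperplane in a polytope with $O(1)$ facets.
    So, the envelope has complexity $O(f)$.
    Apply Theorem~\ref{thm:envelope} with $k=d-1$ and with $L'$ in place of $L$.

    The point $u:=q/\|q\|_\infty$ is a legal query for one of these $2d$ structures.
    Distinct values of $\langle u,p\rangle$ differ by at least $1/\|q\|_\infty>2^{-L'}$.
    Thus the answer is an exact maximizer.
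  \end{proof}

  The rest of the algorithm is gift wrapping~\cite{chand}, with each wrapping step answered by a data structure as in Chan's algorithm~\cite{chan}.
  We work with flags so that degenerate inputs need no special treatment.

  \begin{theorem}\label{thm:hull}
    For every fixed $d$, the convex hull of $n$ points in $\R^d$ with $L$-bit integer coordinates, including its face lattice, can be computed deterministically in $O(nL+fL^{2d})$ time, where $f$ is the number of flags of the hull.
  \end{theorem}
  \begin{proof}
    We represent a flag by points $p_0,\dots,p_d\in P$ such that $p_0,\dots,p_i$ lie in $F_i$ and affinely span it.
    For $1\le i\le d$, let $a_i$ be the primitive integer vector that is parallel to $F_i$, is orthogonal to $F_{i-1}$, and satisfies $\langle a_i,p_i-p_0\rangle<0$.
    By Cramer's rule, it has $O(L)$ bits and can be computed in $O(L)$ time.
    The face $F_{i-1}$ is the set of maximizers of $\langle a_i,\cdot\rangle$ on $F_i$.
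    So, by starting a query of Lemma~\ref{lem:extreme} with $a_d,\dots,a_{i+1}$, we can maximize a linear function over $P\cap F_i$.

    We show that a pivot takes $O(L^2)$ time.
    To replace $F_0$, find the point $p'$ that minimizes $\langle a_1,\cdot\rangle$ on $F_1$.
    To replace $F_i$ for $1\le i<d$, define on $P\cap F_{i+1}$ the integer-valued functions
    \[
      \xi(p):=\langle a_i,p-p_0\rangle\qquad\text{and}\qquad\zeta(p):=-\langle a_{i+1},p-p_0\rangle.
    \]
    We have $\zeta\ge0$, with equality exactly on $F_i$, and $\xi\le0$ on $F_i$.
    Let $t^*$ be the largest ratio $\xi(p)/\zeta(p)$ with $\zeta(p)>0$, and let $p'$ attain it.
    The function $\xi-t^*\zeta$ is nonpositive on $F_{i+1}$, zero on $F_{i-1}$ and at $p'$, and negative at $p_i$.
    So, $F_{i-1}$ and $p'$ span the other $i$-face between $F_{i-1}$ and $F_{i+1}$.

    We find $p'$ by bisection.
    The maximum of $\xi-t\zeta$ over $P\cap F_{i+1}$ is positive exactly when $t<t^*$.
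    Let $U=2^{O(L)}$ bound $|\xi|$ and $|\zeta|$.
    Then $|t^*|\le U$, and distinct ratios differ by at least $U^{-2}$.
    With $O(L)$ queries, we find an $O(L)$-bit number $t$ with $t^*-U^{-2}<t<t^*$.
    A maximizer of $\xi-t\zeta$ has $\zeta>0$ and ratio greater than $t$, so its ratio is $t^*$.
    For every $i$, including $i=0$, the new flag is represented by replacing the pair $p_i,p_{i+1}$ with $p',p_i$.
    The query vectors are always computed afresh from input points, so one constant $c$ in Lemma~\ref{lem:extreme} serves for all pivots.

    A first flag is found in $O(n+L)$ time by the usual initialization of gift wrapping: rotate a supporting hyperplane until it contains a facet, and repeat inside that facet.
    We then visit all flags by breadth-first search along pivots.
    A flag is identified by the $O(L)$-bit string $(p_0,a_1,\dots,a_d)$, and a trie detects repetitions in $O(L)$ time.
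    Faces are identified in the same way by the reduced equations of their affine hulls, and consecutive faces of the flags give the incidences.
    The search takes $O(fL^2)$ time, which is dominated by the preprocessing bound.
  \end{proof}

  \subsection{Two Other Applications}

  Theorem~\ref{thm:envelope} also gives point location in Voronoi diagrams of any fixed dimension.

  \begin{corollary}
    Let $P$ be a set of $n$ points of $\Z^d\cap[-2^L,2^L]^d$ in general position, whose Delaunay triangulation has $f$ simplices.
    In $O(nL+fL^{2d+2})$ time, one can build a structure of size $O(fL^{d+1})$ that finds an exact nearest neighbor of any integer point of $[-2^L,2^L]^d$ in $O(L)$ time.
  \end{corollary}
  \begin{proof}
    A nearest neighbor of $q$ maximizes $2^{L+1}\langle p,u\rangle-\|p\|_2^2$ at $u=2^{-L}q$, and these values are integers.
    The pieces of the envelope are the rescaled Voronoi cells.
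    Barycentric subdivision cuts them into $O(f)$ polyhedra with $O(1)$ facets each.
    Apply Theorem~\ref{thm:envelope} with $k=d$ and precision $O(L)$.
  \end{proof}

  The second application is to approximation, and here the input may be real if the floor function is available.
  It replaces the factor $\e^{-a}$ in the preprocessing time of Arya, da Fonseca, and Mount~\cite{afm-kernel} by a polylogarithmic factor, at the price of a polylogarithmic factor in space.

  \begin{corollary}
    Let $P$ be a set of $n$ points in the unit ball of $\R^d$ and let $0<\e<\frac12$.
    After $O(n\log\frac1\e+\e^{-(d-1)/2}\log^{2d+1}\frac1\e)$ preprocessing time, one can find in $O(\log\frac1\e)$ time a point of $P$ whose inner product with a given unit vector is within $\e$ of the maximum.
  \end{corollary}
  \begin{proof}
    Take $L=\log_2\frac1\e+O(1)$ and round the points and the queries to multiples of $2^{-L}$.
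    Let $K$ be the hull of the rounded points.
    By Theorem~\ref{thm:envelope}, it suffices to show that the $2d$ envelopes in the proof of Lemma~\ref{lem:extreme} have complexity $O(\e^{-(d-1)/2}L)$.

    Let $K^+$ be the sum of $K$ and the unit ball, and let $\delta:=2^{-L}/(6\sqrt d)$.
    Every cap of $K^+$ of width $\delta$ has relative volume $\Omega(\delta^{(d+1)/2})$.
    By the $\e$-net theorem~\cite{haussler}, $m=O(\delta^{-(d+1)/2}L)$ uniform random points of $K^+$ meet all such caps with probability at least $\frac23$.
    The hull of $m$ uniform points in any convex body is almost surely simplicial, and its expected number of facets is $O(m^{(d-1)/(d+1)})$, with a constant depending only on $d$~\cite{barany,barany-larman}.
    So, some polytope with $O(\e^{-(d-1)/2}L)$ flags lies within Hausdorff distance $\delta$ of $K^+$.

    Its normal fan gives that many simplices on which the support function of $K^+$ is within $2^{-L-1}$ of an affine function.
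    On each simplex, this support function lies at most $2^{-L}$ below its affine interpolant at the vertices.
    It is the sum of two convex functions, the support function of $K$ and the Euclidean norm.
    Each lies below its own interpolant, and the two gaps add, so each is within $2^{-L}$ of its interpolant.
  \end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

  We have shown that convex hulls of integer points with polylogarithmically many bits can be computed in nearly linear output-sensitive time in every fixed dimension.
  The algorithm never builds the hull of a large subset of the input, which could be far more complex than the final answer.
  It only builds nets, and a packing argument charges these to the output.

  The main remaining question is whether the dependence on $L$ can be removed.
  The size of Sheehy's filtration is independent of the spread because a net-tree skips the scales at which nothing changes.
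  Our local norms can degenerate in several directions at different rates, and we do not know how to skip scales in that setting.
  A way of doing so might give $O((n+f)\log^{O(1)}n)$ time for real coordinates.

  We have not tried to optimize the constants or the power of $L$.
  A factor of $L^d$ arises because the error is divided evenly among the $O(L)$ deletions along a walk.
  A deletion rule whose errors form a geometric series would remove that factor.

\end{document}
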